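\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
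\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Signed anticyclotomic Iwasawa theory for $\rU(n)\times\rU(n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$, we construct bounded signed anticyclotomic $p$-adic $L$-functions for $\rU(n)\times\rU(n+1)$ in minimal weight at non-ordinary split primes of degree one. We require that neither of the two Newton polygons lie strictly above its Hodge polygon at two consecutive vertices; the total slope may be arbitrarily large. Under a torsion-vanishing hypothesis, the same construction attaches bounded Iwasawa cohomology classes to Gan--Gross--Prasad diagonal cycles. Under further conditions on the Satake parameters, we deduce that if one central Rankin--Selberg $L$-value (resp.\ one diagonal cycle class) in the anticyclotomic family is non-zero, then all but finitely many are.
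\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime. We identify $\overline{\QQ}_p$ with $\mathbb{C}$ by a fixed isomorphism. We write $L$ for a sufficiently large finite extension of $\Qp$, with ring of integers $\cO$ and uniformiser $\varpi$.

The anticyclotomic $p$-adic $L$-functions and Heegner classes of Bertolini and Darmon \cite{BD} belong to the group $\rU(1)\times\rU(2)$. Liu \cite{Liu} extended both constructions to $\rU(n)\times\rU(n+1)$, using Gan--Gross--Prasad periods when the root number is $+1$ and diagonal cycles when it is $-1$. These objects are the analytic input to the work of Liu--Tian--Xiao \cite{LTX} on main conjectures, and the cycles form the Euler system of Lai--Skinner \cite{LS}. Their boundedness along the anticyclotomic tower relies on ordinarity. In finite slope, Dimitrakopoulou \cite{Dim} and Rockwood \cite{Roc2} obtain distributions whose growth is governed by the slope. Such a distribution can have infinitely many zeros, and once its order reaches $1$, it is not determined by its values at characters of finite order.

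For $\GL_2$, Pollack \cite{Pol} and Sprung \cite{Spr} showed how to express the unbounded distributions in terms of two bounded measures; see \cite{Lei} for a version with one variable for each of two primes. The case $\rU(1)\times\rU(2)$ is treated in \cite{DI,BBL}. Further signed decompositions are due to Rockwood \cite{Roc1} and Lei--Ray \cite{LR} for $\GL_{2n}$, and to Alonso--B\"uy\"ukboduk--Cauchi--Lei \cite{ABCL} for triple products with one non-ordinary factor. In these works, each Iwasawa variable sees a single non-ordinary block of size two.

Here we construct signed measures and signed classes for $\rU(n)\times\rU(n+1)$ with $n$ arbitrary (Theorems~\ref{thmA} and~\ref{thmB}). Any number of non-ordinary blocks of size two is allowed, on both factors, and they all contribute to the same Iwasawa variable. We then prove a non-vanishing theorem (Theorems~\ref{thmC} and~\ref{thmD}) which, at ordinary primes, would follow from the Weierstrass preparation theorem.

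\subsection{Diagonal cycles for unitary groups}\label{ss:setup}

Let $E/F$ be a CM extension and let $\fp$ be a prime of $F$ that splits in $E$ and satisfies $F_\fp=\Qp$. Let $V_n$ be a hermitian space over $E$ of dimension $n\geq1$, and let $V_{n+1}=V_n\oplus Ee$, where $e$ has norm $1$. Put $\bH=\rU(V_n)$, embedded diagonally in $\bG=\rU(V_n)\times\rU(V_{n+1})$. A choice of prime $w$ of $E$ above $\fp$ identifies their groups of $F_\fp$-points with
\[
H=\GL_n(\Qp)\ \subset\ G=\GL_n(\Qp)\times\GL_{n+1}(\Qp).
\]
Fix a level $K^\fp$ away from $\fp$, small enough that all levels below are neat. For a compact open subgroup $K\subset G$, let $\Sh_K$ be the Shimura set or variety of $\bG$ of level $K^\fp K$. Put
\[
\cG=\rU(1)(F)\backslash\rU(1)(\bA_F^\infty)/\det(K^\fp\cap\bH),\qquad \Omega=\cO\llbracket\cG\rrbracket .
\]
The group $\Zp^\times\subset\rU(1)(F_\fp)$ is open in $\cG$, and the determinant defines $\nu:H\to\cG$. The quotient $\Gamma\simeq\Zp$ of $\cG$ by its torsion is the Galois group of the anticyclotomic $\Zp$-extension $E_\infty=\bigcup_mE_m$ of $E$ unramified outside $\fp$.

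We work in one of two settings. In each, $R$ denotes an $\Omega$-algebra.
\begin{itemize}
\item[(\textbf{Def})] $V_n$ is totally positive definite. We put $\bM_K=\cO[\Sh_K]$, $T=\cO$ and $\bh(R)=R$.
\item[(\textbf{Ind})] $F\neq\QQ$, and $V_n$ has signature $(n-1,1)$ at one real place and is positive definite at the others, so that $\Sh_K$ is a projective $E$-variety of dimension $2n-1$. We fix a maximal ideal $\fm$ of a spherical Hecke algebra away from $p$ and the level, and we assume that
\begin{equation}\label{eq:van}
H^i(\Sh_K\otimes\overline E,\cO/\varpi)_\fm=0\quad\text{for all $K$ and all $i\neq2n-1$.}
\end{equation}
We put $\bM_K=H^{2n-1}(\Sh_K\otimes\overline E,\cO(n))_\fm$, we let $T$ be a $G_E$-stable lattice in a quotient of some $\bM_K\otimes L$, and we put $\bh(R)=H^1(G_{E,\Sigma},T\otimes R)$.
\end{itemize}
In (\textbf{Ind}), $\Sigma$ is a finite set of places, containing those above $p$, outside which the tower has good reduction. The group $G_E$ acts on $\Omega$ through its action on $\cG$, viewed as the Shimura variety of $\rU(1)$. Vanishing results of the form \eqref{eq:van} for generic $\fm$ are the subject of \cite{CS,YZ}.

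In both settings
\[
\cA=\varinjlim_K\Hom(\bM_K,T)
\]
is a smooth $\cO[G]$-module, where the transition maps are dual to push-forward and, in (\textbf{Ind}), homomorphisms are $G_E$-equivariant. We fix an absolutely irreducible, unramified, tempered subrepresentation $\pi=\pi_n\boxtimes\pi_{n+1}$ of $\cA\otimes L$. Each finite-order character $\chi$ of $\cG$ gives a linear map
\[
\mathcal P_\chi:\pi\longrightarrow\bh(L(\chi)),
\]
defined in \S\ref{ss:periods}. In (\textbf{Def}) it is the period over $\bH$ twisted by $\chi\circ\det$. In (\textbf{Ind}) it is the Abel--Jacobi class of the $\chi$-component of the diagonal cycle.

\subsection{Main results}

\subsubsection{}\label{sss:vertices}
For $q\in\{n,n+1\}$, let $\beta_1,\dots,\beta_q$ be the Satake parameters of $\pi_q$ multiplied by $p^{(q-1)/2}$, listed in order of increasing valuation. Then $\ord_p(\beta_1\cdots\beta_i)\geq i(i-1)/2$, with equality for $i=q$ (see \S\ref{ss:ord}). We call $i$ a \emph{non-ordinary vertex} of $\pi_q$ if the inequality is strict. The following hypothesis is in force throughout the paper.
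\begin{itemize}
\item[(\textbf{NP})] Neither $\pi_n$ nor $\pi_{n+1}$ has two consecutive non-ordinary vertices.
\end{itemize}
Let $J$ be the disjoint union of the sets of non-ordinary vertices of $\pi_n$ and $\pi_{n+1}$, and let $r=\#J$. If $j\in J$ is the vertex $i$ of $\pi_q$, write
\[
(x-p^{1-i}\beta_i)(x-p^{1-i}\beta_{i+1})=x^2-a_jx+p\varepsilon_j .
\]
By (\textbf{NP}), we have $a_j\in\varpi\cO$ and $\varepsilon_j\in\cO^\times$. A \emph{refinement} is a tuple $\alpha=(\alpha_j)_{j\in J}$ of roots of these polynomials, and we put $\ua=\prod_j\alpha_j$. In \S\ref{ss:stab} we recall the $\alpha$-stabilised period $\Theta_\alpha(\chi)\in\bh(L(\chi))$, and we check that it vanishes if and only if $\mathcal P_\chi$ does. Its slope $\ord_p(\ua)$ can equal $r/2$ for every refinement.

\subsubsection{}
In Definition~\ref{def:log} we attach numbers $\Log_{\alpha,s}(\chi)$ to each $s\in\{\sharp,\flat\}^J$. They depend only on $\alpha$, on $\chi|_{\Zp^\times}$ and on the Satake parameters of $\pi$. For $r=1$ they are values of the entries of Sprung's logarithmic matrix.

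\begin{lthm}[Theorem~\ref{thm:signed}]\label{thmA}
In the setting \textup{(\textbf{Def})}, there are $2^r$ elements $\Theta^s\in\cO\llbracket\cG\rrbracket$ such that
\begin{equation}\label{eq:main}
C\cdot\Theta_\alpha(\chi)=\sum_{s\in\{\sharp,\flat\}^J}\Log_{\alpha,s}(\chi)\,\chi(\Theta^s)
\end{equation}
for every refinement $\alpha$ and every finite-order character $\chi$ of $\cG$. Here $C$ is a positive rational number depending only on $n$, $p$ and $J$.
\end{lthm}

\begin{lthm}[Theorem~\ref{thm:signed}]\label{thmB}
In the setting \textup{(\textbf{Ind})}, there are $2^r$ classes $\Theta^s\in H^1(G_{E,\Sigma},T\otimes\cO\llbracket\cG\rrbracket)$ satisfying \eqref{eq:main} for all $\alpha$ and $\chi$.
\end{lthm}

\subsubsection{}
We say that non-ordinary vertices $i$ of $\pi_n$ and $i'$ of $\pi_{n+1}$ are \emph{linked} if $i+i'\in\{n,n+1\}$. Links are allowed in Theorems~\ref{thmA} and~\ref{thmB}. For the applications we consider two more conditions.
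\begin{itemize}
\item[(\textbf{Sep})] No two elements of $J$ are linked, and $a_j^2\neq4p\varepsilon_j$ for all $j\in J$.
\item[(\textbf{Reg})] If $\alpha\neq\alpha'$ are refinements, then $\ua/\ua'$ is not a root of unity.
\end{itemize}
There are no links when one of $\pi_n$ and $\pi_{n+1}$ is ordinary.

\begin{lthm}[Theorem~\ref{thm:dichotomy}]\label{thmC}
In either setting, assume \textup{(\textbf{Sep})}, and let $\chi$ run over the finite-order characters of $\Gamma$.
\begin{itemize}
\item[i)] For $m$ large, whether $\mathcal P_\chi$ vanishes for a character of order $p^m$ depends only on $m$, and does so periodically.
\item[ii)] If \textup{(\textbf{Reg})} holds, then either $\mathcal P_\chi=0$ for all $\chi$, or $\mathcal P_\chi\neq0$ for all but finitely many $\chi$.
\end{itemize}
\end{lthm}

Let $\Pi_n$ and $\Pi_{n+1}$ be conjugate self-dual cuspidal automorphic representations of $\GL_n(\bA_E)$ and $\GL_{n+1}(\bA_E)$ that are cohomological for trivial coefficients. For a character $\chi$ of $\Gamma$, put $\widetilde\chi(x)=\chi(x/\overline x)$.

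\begin{lthm}[Corollary~\ref{cor:L}]\label{thmD}
Suppose that $\Pi_{n,w}\boxtimes\Pi_{n+1,w}$ is unramified and satisfies \textup{(\textbf{NP})}, \textup{(\textbf{Sep})} and \textup{(\textbf{Reg})}. If
\[
L\bigl(\tfrac12,(\Pi_n\otimes\widetilde\chi)\times\Pi_{n+1}\bigr)\neq0
\]
for one finite-order character $\chi$ of $\Gamma$, for example the trivial one, then this holds for all but finitely many $\chi$.
\end{lthm}

\subsubsection{}
The proof of Theorems~\ref{thmA} and~\ref{thmB} combines Loeffler's open-orbit argument \cite{Loe} in the ordinary directions with three-term Hecke relations in the others. This combination appears in \cite{ABCL} for one block, where it gives a three-term relation among the global classes themselves. With several blocks we have no such relation, and we factorise local test vectors instead. In \S\ref{s:descent} we transfer the period to a Levi subgroup, as a functional on invariant vectors with torsion coefficients. In \S\ref{s:signed} we construct signed invariant vectors and evaluate the functional on them. Theorem~\ref{thmC} is reduced in \S\ref{s:app} to the Skolem--Mahler--Lech theorem.

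\subsubsection{}
We do not treat Newton polygons that violate (\textbf{NP}), higher weights, or primes of larger degree, and we do not address signed main conjectures. Theorems~\ref{thmC} and~\ref{thmD} do not exclude the possibility that the whole family vanishes; Liu's non-vanishing conjectures \cite{Liu} concern that question at ordinary primes.

\section{Diagonal cycles in $\fp$-power towers}

\subsection{Period functionals}\label{ss:periods}

Call an $\Omega$-algebra $R$ \emph{small} if it is a finite $\cO$-module on which $\cG$ acts through a finite quotient. We let $H$ act on $\cA\otimes_\cO R$ by $h\cdot(v\otimes x)=hv\otimes\nu(h)x$.

\begin{proposition}\label{prop:ell}
For small $R$ and compact open $U\subset H$, there are $R$-linear maps $\ell_U:(\cA\otimes R)^U\to\bh(R)$, natural in $R$, such that
\begin{align}
\ell_{hUh^{-1}}(h\cdot v)&=\ell_U(v)&&\text{for $h\in H$ and $v\in(\cA\otimes R)^U$,}\label{eq:equiv}\\
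\ell_U\Bigl(\sum_{h\in U/U'}h\cdot v\Bigr)&=\ell_{U'}(v)&&\text{for $U'\subset U$ and $v\in(\cA\otimes R)^{U'}$.}\label{eq:trace}
\end{align}
\end{proposition}

\begin{proof}
In (\textbf{Def}), $v$ is an $R$-valued function on $\bG(F)\backslash\bG(\bA_F^\infty)$. Put $\ell_U(v)=\sum_yv(y)[\det y]$, where $y$ runs over the Shimura set of $\bH$ of level $(K^\fp\cap\bH)U$. The first identity is clear. The second holds because, by neatness, $U$ acts freely at infinite level.

In (\textbf{Ind}), embed $\bH$ in $\bG\times\rU(1)$ by $h\mapsto(h,\det h)$. For a compact open $\widetilde K\subset G\times\Zp^\times$, let $\widetilde\Sh_{\widetilde K}$ be the Shimura variety of $\bG\times\rU(1)$, and define $\widetilde\bM_{\widetilde K}$ in the same way as $\bM_K$. Suppose that $\widetilde K_1=K\times K'$ is open and normal in $\widetilde K$. Then $\widetilde\bM_{\widetilde K_1}=\bM_K\otimes\cO[\cG/K']$. The cohomology complex at level $\widetilde K$ is both the derived invariants and the derived coinvariants of that at level $\widetilde K_1$. By \eqref{eq:van}, its localisation at $\fm$ is therefore concentrated in degree $2n-1$, and push-forward identifies $\widetilde\bM_{\widetilde K}$ with the $\widetilde K$-coinvariants of $\widetilde\bM_{\widetilde K_1}$. The Shimura variety of $\bH$ of level $H\cap\widetilde K$ gives a cycle of codimension $n$ on $\widetilde\Sh_{\widetilde K}$. The localised Hochschild--Serre spectral sequence attaches to it a class
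\[
\Delta_{\widetilde K}\in H^1(G_{E,\Sigma},\widetilde\bM_{\widetilde K}).
\]

Given $v\in(\cA\otimes R)^U$, choose a sufficiently small $\widetilde K_1$, normalised by $U$ and with $H\cap\widetilde K_1\subset U$. Put $\widetilde K=U\widetilde K_1$, so that $H\cap\widetilde K=U$. The $G_E$-equivariant map $\widetilde\bM_{\widetilde K_1}\to T\otimes R$ given by $y\otimes[x]\mapsto v(y)[x]$ is $U$-invariant, and hence factors through $\widetilde\bM_{\widetilde K}$. Let $\ell_U(v)$ be the image of $\Delta_{\widetilde K}$. Shrinking $\widetilde K_1$ does not change $H\cap\widetilde K$, so the resulting cycles correspond under push-forward and $\ell_U(v)$ is unchanged. Translation by $(h,\det h)$ gives \eqref{eq:equiv}.

For \eqref{eq:trace}, arrange that $H\cap\widetilde K_1\subset U'$ and put $\widetilde K'=U'\widetilde K_1$. The map $U/U'\to\widetilde K/\widetilde K'$ is bijective, so the square formed by the four Shimura varieties is Cartesian. Thus $\Delta_{\widetilde K'}$ is the pull-back of $\Delta_{\widetilde K}$. The composite of $v$ with pull-back is $\sum_{h\in U/U'}h\cdot v$, which proves \eqref{eq:trace}.
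\end{proof}

Give $H(\Zp)$ volume $1$. For a finite-order character $\chi$ of $\cG$ we take $R=\cO[\chi]$, invert $p$, and set
\[
\mathcal P_\chi(v)=\vol(U)\,\ell_U(v\otimes1)\qquad(v\in\pi,\ U\text{ sufficiently small}).
\]
By \eqref{eq:trace} this does not depend on $U$. By \eqref{eq:equiv}, $\mathcal P_\chi(hv)=\chi(\nu(h))^{-1}\mathcal P_\chi(v)$.

\subsection{The open orbit}\label{ss:orbit}

Let $B$ and $\overline B$ be the upper and lower triangular Borel subgroups of $G$. Let $W=W_0\oplus\Zp e$ be the standard lattice of rank $n+1$, with $H(\Zp)=\GL(W_0)$. A point of $G/\overline B$ is a pair of complete flags $(A_i)$ in $W$ and $(C_k)$ in $W_0$, indexed by rank. Choose generators $\mathsf a_i$ of $\det A_i$ and $\mathsf c_k$ of $\det C_k$, with $\mathsf c_0=1$ and $\mathsf c_n$ fixed once and for all. For $1\leq i\leq n$ put
\[
f_i=\mathsf a_i\wedge\mathsf c_{n+1-i},\qquad f_i'=\mathsf a_i\wedge\mathsf c_{n-i}\wedge e\qquad\text{in }\det W=\Zp .
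\]
Let $\cX$ be the open $\Zp$-subscheme of the flag variety on which all $f_i$ and $f_i'$ are invertible. Fix a basis $e_1,\dots,e_n$ of $W_0$, and define $e_{n+1}$ by $e=e_1+\dots+e_{n+1}$. Our base point is
\[
A_i=\langle e_{n+2-i},\dots,e_{n+1}\rangle,\qquad C_k=\langle e_1,\dots,e_k\rangle .
\]
We choose $u_1\in G(\Zp)$ representing it. The function $\xi=\pm\prod_if_i'/f_i$ on $\cX$ does not depend on the generators, and we fix the sign by $\xi(u_1)=1$.

\begin{lemma}\label{lem:orbit}
The group $H(\Zp)$ acts simply transitively on $\cX(\Zp)$, and likewise over $\Qp$. Moreover $\xi(hx)=\det(h)\,\xi(x)$.
\end{lemma}

\begin{proof}
The $f_i$ are invertible if and only if $(A_i)$ is opposite to $C_1\subset\dots\subset C_n\subset W$. The two flags then split $W$ into $n+1$ lines, the first $n$ of which span $W_0$. The $f'_i$ are invertible if and only if the components of $e$ generate these $n$ lines. This identifies $\cX$ with the scheme of bases of $W_0$. Finally, $h$ multiplies each $f_i'$, and each $f_i$ with $i\geq2$, by $\det h$. It fixes $f_1$, because $\mathsf c_n$ is fixed and $h$ acts trivially on $W/W_0$.
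\end{proof}

\subsection{The ordinary part}\label{ss:ord}

Let $N_B$ be the unipotent radical of $B$. For a dominant diagonal $t\in G$, put $\delta(t)=[N_B(\Zp):tN_B(\Zp)t^{-1}]$, and let
\[
\rU_t=\sum_{x\in N_B(\Zp)/tN_B(\Zp)t^{-1}}xt
\]
act on the vectors of $\pi$ fixed by the upper triangular Iwahori subgroup $I$. Let $t_i=\diag(p1_i,1_{q-i})\in\GL_q(\Qp)$. The eigenvalues of $\rU_{t_i}$ are the products of $i$ of the $\beta_k$, divided by $p^{i(i-1)/2}$. They are integral because $\pi\cap\cA$ is a $G$-stable lattice, and the central element $t_q$ acts by a unit. This gives the inequalities of \S\ref{sss:vertices}. It follows that $\ord_p\beta_i\leq i-1$ and $\ord_p\beta_{i+1}\geq i$ at every ordinary vertex $0<i<q$.

Let $P=MN\supset B$ be the parabolic subgroup whose Levi factor has a $\GL_2$-block in rows $i,i+1$ for each non-ordinary vertex $i$, and blocks of size one elsewhere. It exists by (\textbf{NP}). Write $\overline P=M\overline N$ for its opposite, and $g_j$ for the matrix $g\in\GL_2(\Qp)$ placed in the block $j\in J$. Let $t_P$ be the product of the $t_i$ over the ordinary vertices $0<i<q$ of both factors. It is central in $M$. Put $N_0=N(\Zp)$. The elements $m\in M$ with $mN_0m^{-1}\subset N_0$ act on $\pi^{N_0}$ by
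\[
m*v=\sum_{x\in N_0/mN_0m^{-1}}xmv .
\]

By Casselman's canonical lifting \cite[\S4]{Cas}, the part of $\pi^{N_0}$ on which $t_P$ acts invertibly is a representation of $M$, isomorphic to a twist of the Jacquet module. Its constituents correspond to the ways of distributing the Satake parameters among the blocks. By the last inequalities, $t_P$ acts by a unit $\varrho$ on exactly one constituent $\sigma$, which is therefore a direct summand. Since $t_P$ acts on $\sigma$ by a unit, the lattice $\sigma^0=\sigma\cap\cA$ is stable under all of $M$.

Fix a non-zero $M(\Zp)$-invariant vector $\phi\in\sigma^0$. In the block $j$, the Hecke operator $T_p$ acts on $\phi$ by $a_j$, and $\diag(p,p)$ acts by $\varepsilon_j$. For a refinement $\alpha$, put
\[
\phi_\alpha=\prod_{j\in J}\bigl(1-\alpha_j^{-1}\diag(1,p)_j\bigr)*\phi .
\]
This is a non-zero vector of $\pi^I$ and an eigenvector of each $\rU_t$. We write $\alpha(t)$ for the eigenvalue. If $t_M=\prod_j\diag(p,1)_j$, then $\alpha(t_P^lt_M^m)=\varrho^l\ua^m$ whenever $t_P^lt_M^m$ is dominant.

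\subsection{Stabilised periods}\label{ss:stab}

Say that a diagonal element $t$ is \emph{$m$-deep} if every simple root has valuation at least $m$ on $t$. If $t$ is $1$-deep, then $t^{-1}\overline B(\Zp)t\subset I$. Any $g\in G(\Zp)$ with $g\overline B\in\cX(\Zp)$ lies in $hu_1\overline B(\Zp)$ for some $h\in H(\Zp)$ with $\det h=\xi(g)$, by Lemma~\ref{lem:orbit}. Hence
\begin{equation}\label{eq:move}
\mathcal P_\chi(gt\phi_\alpha)=\chi(\xi(g))^{-1}\,\mathcal P_\chi(u_1t\phi_\alpha).
\end{equation}

\begin{defn}
Let $\chi$ be trivial on $1+p^m\Zp$, with $m\geq1$, and let $t$ be $m$-deep. We put
\[
\Theta_\alpha(\chi)=\delta(t)\,\alpha(t)^{-1}\,\mathcal P_\chi(u_1t\phi_\alpha).
\]
\end{defn}

This does not depend on $t$. Indeed, let $t'$ be dominant. Since $txt^{-1}\equiv1\bmod p^m$ for $x\in N_B(\Zp)$, formula \eqref{eq:move} gives
\[
\alpha(t')\mathcal P_\chi(u_1t\phi_\alpha)=\mathcal P_\chi(u_1t\,\rU_{t'}\phi_\alpha)=\delta(t')\mathcal P_\chi(u_1tt'\phi_\alpha).
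\]

\begin{lemma}\label{lem:test}
For every $\alpha$ and $\chi$, we have $\Theta_\alpha(\chi)=0$ if and only if $\mathcal P_\chi=0$.
\end{lemma}

\begin{proof}
We work over $\mathbb C$. The space of functionals on $\pi$ with the equivariance of $\mathcal P_\chi$ has dimension at most one \cite{AGRS}. It therefore suffices to find one such functional that is non-zero on $u_1t\phi_\alpha$.

Write $\pi=\Ind_{\overline B}^G\psi$, where $\psi$ is the unitary unramified character corresponding to $\alpha$. By second adjointness, the $\alpha$-eigenspace of $\pi^I$ is a line, so $\phi_\alpha$ is a multiple of the standard function supported on $\overline BN_B(\Zp)$. For unitary inducing data, the open-orbit integral
\[
f\longmapsto\int_Hf(u_1^{-1}h)\,\chi(\nu(h))\,dh
\]
converges absolutely for all $f\in\pi$, by \cite[\S1.3]{LLSS} at $s=1/2$. For $f=u_1t\phi_\alpha$, the integrand is supported on those $h$ with $h^{-1}u_1\in u_1tN_B(\Zp)t^{-1}\overline B$. By Lemma~\ref{lem:orbit}, such $h$ lie in $H(\Zp)$ and have determinant $1$ modulo $p^m$. The integrand is thus the non-zero constant $\phi_\alpha(t)$ on a neighbourhood of $1$, and zero elsewhere.
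\end{proof}

\section{Descent to a Levi subgroup}\label{s:descent}

\subsection{The stabiliser of a partial flag}

By (\textbf{NP}), each element of $J$ is linked to at most one other. Thus $J$ is partitioned into \emph{clusters}, which are unlinked singletons and linked pairs. For $\bz=(z_j)\in\Zp^J$, put $\mathsf n(\bz)=\prod_j\left(\begin{smallmatrix}1&z_j\\0&1\end{smallmatrix}\right)_j$. Put $\xi_c(\bz)=z_j$ if $c=\{j\}$, and $\xi_c(\bz)=z_j-z_{j'}$ if $c=\{j,j'\}$ with $j$ a vertex of $\pi_{n+1}$. Let $S_c$ be the group of maps $z\mapsto\lambda z+b$ with $\lambda\in\Zp^\times$, where $b=0$ if $c$ is a singleton and $b\in\Zp$ if $c$ is a pair.

\begin{lemma}\label{lem:stab}
There are $u\in u_1M(\Zp)$ and signs $\eta_c$, equal to $+1$ for singletons, with the following properties.
\begin{itemize}
\item[i)] The point $u\,\mathsf n(\bz)\overline B$ lies in $\cX(\Zp)$ if and only if all the $\xi_c(\bz)$ are units. In that case $\xi(u\,\mathsf n(\bz))=\prod_c\xi_c(\bz)^{\eta_c}$.
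\item[ii)] Let $S=H(\Zp)\cap u\overline Pu^{-1}$, and for $h\in S$ let $m(h)$ be the $M$-component of $u^{-1}hu$. Up to a scalar in $\Zp^\times$, its $j$-th block is a matrix $\left(\begin{smallmatrix}\lambda_c&b_c\\0&1\end{smallmatrix}\right)\in S_c$ that depends only on the cluster $c$ containing $j$. Moreover $\det h=\prod_c\lambda_c^{\eta_c}$.
\end{itemize}
\end{lemma}

\begin{proof}
The fibre of $G/\overline B\to G/\overline P$ through the base point is $(\mathbb P^1)^J$. On it, $A_i$ varies if $n+1-i$ is a non-ordinary vertex of $\pi_{n+1}$, and $C_k$ varies if $n-k$ is a non-ordinary vertex of $\pi_n$. These two vertices are linked exactly when $k\in\{n-i,n+1-i\}$. Write
\[
A_i=A_{i-1}+\langle xe_{n+2-i}+ye_{n+1-i}\rangle,\qquad C_k=C_{k-1}+\langle x'e_k+y'e_{k+1}\rangle
\]
for the varying subspaces, and give the others the coordinates $(1,0)$. Determinants of size at most three give
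\[
f_i=\pm(xx'-yy')\quad(k=n+1-i),\qquad f_i'=\pm(xx'-xy'-yx')\quad(k=n-i).
\]
Each of these functions involves at most one cluster. The table lists, up to sign, those that involve a given cluster, and defines our coordinates.
\[
\begin{array}{c|l|l|c}
\text{cluster}&\text{functions}&\text{coordinates}&\eta_c\\\hline
A_i&f_i=x,\ \ f'_i=x-y&z=1-y/x&+1\\
C_k&f_{n+1-k}=x',\ \ f'_{n-k}=x'-y'&z=1-y'/x'&+1\\
A_i,\ C_{n-i}&f_i=x,\ \ f_{i+1}=x',\ \ f'_i=xx'-xy'-yx'&z=1-y/x,\ \ z'=y'/x'&+1\\
A_i,\ C_{n+1-i}&f'_i=x-y,\ \ f'_{i-1}=x'-y',\ \ f_i=xx'-yy'&z=\frac{x}{x-y},\ \ z'=\frac{-y'}{x'-y'}&-1
\end{array}
\]
Each $z$ and $z'$ is a coordinate on $\mathbb P^1$ over $\Zp$. We can therefore choose $u\in u_1M(\Zp)$ so that $u\,\mathsf n(\bz)\overline B$ has coordinates $\bz$. The base point has $\xi_c=1$ for all $c$, and (i) can be read off from the table.

An element $h\in S$ acts on the fibre through $m(h)$ and preserves the divisor of each $f_i$ and $f_i'$. These divisors are $z=\infty$ and $z=0$ for a singleton, and $z=\infty$, $z'=\infty$ and $z=z'$ for a pair. This gives the shape of $m(h)$. The formula for $\det h$ follows from (i) and Lemma~\ref{lem:orbit}.
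\end{proof}

\subsection{The descended functional}

For $k\geq1$, put $N_k=t_P^kN_0t_P^{-k}$ and
\[
K_k=G(\Zp)\cap t_P^kG(\Zp)t_P^{-k}=N_k\,M(\Zp)\,\overline N(\Zp),\qquad H_k=H(\Zp)\cap uK_ku^{-1}.
\]
The compact groups $H_k$ decrease to $S$. The orbit $H(\Zp)u\overline P$ is open in $G/\overline P$, being the image of $\cX(\Zp)$. For large $k$ it contains $uN_k\overline P$, and so the natural injection
\begin{equation}\label{eq:bij}
H_k/H_{k+1}\longrightarrow K_k/K_{k+1}=N_k/N_{k+1}
\end{equation}
is bijective. In particular $\vol(H_k)^{-1}=C_0\,\delta(t_P)^k$ for large $k$, with $C_0\in\QQ_{>0}$. We put
\[
C=C_0\,(1-p^{-1})^{\#\{\text{clusters}\}}.
\]
For small $R$, let $S$ act on $\sigma^0\otimes R$ through $h\mapsto m(h)\otimes\nu(h)$. The proof of the next result adapts the norm relation of \cite{Loe} to vectors that need not be eigenvectors in the non-ordinary directions.

\begin{proposition}\label{prop:descent}
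Let $v\in(\sigma^0\otimes R)^S$. For large $k$, the vector $ut_P^kv$ is $H_k$-invariant, and
\[
\ell^M(v):=\varrho^{-k}\,\ell_{H_k}(ut_P^kv)
\]
does not depend on $k$. The map $\ell^M:(\sigma^0\otimes R)^S\to\bh(R)$ is $R$-linear and natural in $R$.
\end{proposition}

\begin{proof}
For $h\in H_1$, write $u^{-1}hu=x(h)m(h)\overline x(h)$ according to the decomposition of $K_1$. The function $h\mapsto\nu(h)m(h)v$ is locally constant and equals $v$ on $S$. By compactness, it equals $v$ on $H_k$ for large $k$. Also, $t_P^{-k}\overline N(\Zp)t_P^k$ fixes $v$ for large $k$. For such $k$ we get
\[
h\cdot(ut_P^{k'}v)=u\,x(h)\,t_P^{k'}v\qquad(h\in H_k,\ k'\geq k).
\]
Taking $k'=k$ proves the invariance, since $N_0$ fixes $v$. Taking $k'=k+1$ and using \eqref{eq:bij} gives
\[
\sum_{h\in H_k/H_{k+1}}h\cdot(ut_P^{k+1}v)=ut_P^k(t_P*v)=\varrho\,ut_P^kv .
\]
Now apply \eqref{eq:trace}. Linearity and naturality are inherited from $\ell_{H_k}$.
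\end{proof}

\subsection{Recovering the stabilised periods}

Let $\chi$ be trivial on $1+p^m\Zp$, with $m\geq2$. Define
\begin{equation}\label{eq:w}
w_{\alpha,\chi}=\ua^{-m}\sum_{\bz}\ \prod_c\chi(\xi_c(\bz))^{\eta_c}\ \bigl(\mathsf n(\bz)t_M^m\bigr)*\phi_\alpha\ \in\ \sigma\otimes L(\chi),
\end{equation}
where $\bz$ runs over the elements of $(\ZZ/p^m)^J$ for which all $\xi_c(\bz)$ are units. By Lemma~\ref{lem:stab}(ii), this vector is $S$-invariant.

\begin{proposition}\label{prop:recover}
We have $\ell^M(w_{\alpha,\chi})=C\cdot\Theta_\alpha(\chi)$.
\end{proposition}

\begin{proof}
Choose $l$ such that $t=t_P^lt_M^m$ is $m$-deep, and let $k\geq m$ be large. Then
\[
ut_P^k\bigl((\mathsf n(\bz)t_M^m)*\phi_\alpha\bigr)=\varrho^{-l}\sum_{x\in N_0/tN_0t^{-1}}u\,\mathsf n(\bz)\,(t_P^kxt_P^{-k})\ t_P^kt\,\phi_\alpha ,
\]
and $t_P^kxt_P^{-k}\equiv1\bmod p^m$. By \eqref{eq:move} and Lemma~\ref{lem:stab}(i), all pairs $(\bz,x)$ contribute equally to $\mathcal P_\chi(ut_P^kw_{\alpha,\chi})$. The number of pairs is
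\[
(C/C_0)\,p^{mr}\,[N_0:tN_0t^{-1}]=(C/C_0)\,\delta(t).
\]
Therefore
\[
\ell^M(w_{\alpha,\chi})=\frac{\varrho^{-k}}{\vol(H_k)}\,\mathcal P_\chi(ut_P^kw_{\alpha,\chi})
=C\,\delta(t_P^kt)\,\varrho^{-k-l}\ua^{-m}\,\mathcal P_\chi(u_1t_P^kt\phi_\alpha)=C\cdot\Theta_\alpha(\chi).\qedhere
\]
\end{proof}

\section{Signed Iwasawa classes}\label{s:signed}

\subsection{Three-term systems}

Put $\Lambda=\cO\llbracket X\rrbracket$, $\omega_m=(1+X)^{p^m}-1$ and $\Phi_m=\omega_m/\omega_{m-1}$. For non-zero $b\in\Zp$, let $\tau_b$ be the substitution $X\mapsto(1+X)^b-1$. Fix $a\in\varpi\cO$, $\varepsilon\in\cO^\times$ and $m_0\geq0$. A \emph{three-term system} is a sequence $\theta_m\in\Lambda/\omega_m$, for $m\geq m_0$, such that
\[
\theta_{m+1}\equiv a\theta_m-\varepsilon\Phi_m\theta_{m-1}\pmod{\omega_m}\qquad(m>m_0).
\]
Multiplication by $\Phi_m$ is the trace map between the group rings $\Lambda/\omega_{m-1}$ and $\Lambda/\omega_m$. Hence $\tau_b$ preserves three-term systems when $b\in\Zp^\times$. The following is a form of Sprung's factorisation \cite{Spr}; we include a proof.

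\begin{lemma}\label{lem:sprung}
Every three-term system lifts uniquely to a sequence $x_m\in\Lambda$ with $x_{m+1}=ax_m-\varepsilon\Phi_mx_{m-1}$. Hence three-term systems form a free $\Lambda$-module, with basis $\mathbf e_\sharp$, $\mathbf e_\flat$ given by $(x_{m_0},x_{m_0+1})=(1,0)$ and $(0,1)$.
\end{lemma}

\begin{proof}
Consider a solution with $x_k=\omega_ky_k$ for all $k\leq m$. In this range the recurrence reads
\[
\varepsilon y_{k-1}=ay_k-\Phi_{k+1}y_{k+1}.
\]
Thus $y_{m-1}$ and $y_m$ can be prescribed freely. Since $a$ and the $\Phi_k$ lie in the maximal ideal $\mathfrak M$ of $\Lambda$, the two initial terms lie in $\mathfrak M^{\lfloor(m-1-m_0)/2\rfloor}$. Letting $m\to\infty$ proves uniqueness.

For existence, suppose that a solution $(x_k)$ lifts $\theta_k$ for all $k\leq m$, where $m>m_0$. Then $\theta_{m+1}\equiv x_{m+1}+\omega_mb$ for some $b\in\Lambda$. Adding the solution with $y_m=0$ and $y_{m-1}=-\varepsilon^{-1}b$ produces a lift for all $k\leq m+1$. These corrections tend to zero, so the process converges.
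\end{proof}

\subsection{The module attached to a cluster}

\subsubsection{}
Let $j\in J$ and let $Z\subset\Zp$ be a union of residue discs. Let $\cU_j(Z)$ be the $\cO$-module generated by symbols $[z,m]$, for $m\geq1$ and $z\in Z$ modulo $p^m$, subject to the relations
\begin{equation}\label{eq:hecke}
\sum_{i=0}^{p-1}[z+ip^m,m+1]=a_j[z,m]-\varepsilon_j[z,m-1]\qquad(m\geq2).
\end{equation}
It is free, because each relation eliminates one symbol of level $m+1$. Let $\cQ_j(Z)=\Hom_\cO(\cU_j(Z),\cO)$, a compact module. Affine maps $g$ with unit slope act by $g[z,m]=[gz,m]$, and on $\cQ_j$ by $g\theta=\theta\circ g^{-1}$. Relation \eqref{eq:hecke} is the Hecke relation for $T_p$. We therefore have a map, equivariant for the affine groups,
\begin{equation}\label{eq:tosigma}
\bigotimes_{j\in J}\cU_j(\Zp)\longrightarrow\sigma^0,\qquad\bigotimes_j[z_j,m_j]\longmapsto\prod_j\begin{pmatrix}p^{m_j}&z_j\\0&1\end{pmatrix}_{\!j}*\phi .
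\end{equation}

Suppose that $Z$ is one residue disc, with base point $z_0$. Let $g$ be translation by $p$ or, if $Z\subset\Zp^\times$, multiplication by $\gamma=1+p$. The formula
\[
\theta_m=\sum_{i\bmod p^m}\theta([g^iz_0,m+1])\,(1+X)^i
\]
identifies $\cQ_j(Z)$ with the three-term systems for $(a_j,\varepsilon_j)$ and $m_0=0$, with $g$ acting as $1+X$.

\subsubsection{}
For a cluster $c$, define a compact $\cO\llbracket\Zp^\times\rrbracket$-module by
\[
\cN_c=\cQ_j(\Zp^\times)\quad\text{if }c=\{j\},\qquad
\cN_c=\Bigl(\bigoplus_{Z\neq Z'}\cQ_j(Z)\,\widehat\otimes\,\cQ_{j'}(Z')\Bigr)_{\Zp}\quad\text{if }c=\{j,j'\}.
\]
Here $Z$ and $Z'$ run over residue discs, the coinvariants are taken for simultaneous translations, and $\Zp^\times$ acts by dilations. There is a natural projection
\[
\mathrm{pr}_c:\widehat\bigotimes_{j\in c}\cQ_j(\Zp)\longrightarrow\cN_c ,
\]
under which the element $z\mapsto\lambda z+b$ of $S_c$ corresponds to $[\lambda]$.

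\begin{proposition}\label{prop:free}
The module $\cN_c$ is free over $\cO\llbracket\Zp^\times\rrbracket$, with an explicit basis $\mathbf e_s$ indexed by $s\in\{\sharp,\flat\}^c$.
\end{proposition}

\begin{proof}
For a singleton, $\cN_c$ is induced from the $(1+p\Zp)$-module $\cQ_j(1+p\Zp)$. We apply Lemma~\ref{lem:sprung} with $g=\gamma$ and $z_0=1$.

For a pair, we follow the method used for Wach modules in \cite[\S3]{LLZ}. The module $\cN_c$ is induced from the $(1+p\Zp)$-module
\[
\cN'=\bigl(\cQ_j(1+p\Zp)\,\widehat\otimes\,\cQ_{j'}(p\Zp)\bigr)_{p\Zp}.
\]
Apply Lemma~\ref{lem:sprung} to both factors, with $g$ the translation by $p$ and with base points $1$ and $0$. Then $\cN'$ is free of rank four over $\Lambda$, where $1+X$ translates the first factor. Let $\mathbf e_s$ be the four products of basis vectors. Since $\gamma(1+px)=1+p(1+\gamma x)$, the element $\gamma$ acts on $\cN'$ as $(1+X)\,(\tau_\gamma\otimes\tau_\gamma)$.

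We now work modulo $\varpi$. We have $\tau_\gamma(X)=X(1+X^{p-1}+X^p)$. A three-term system with coordinates $(x_0,x_1)$ satisfies
\[
\theta_1\equiv x_1\pmod{X^p},\qquad\theta_2\equiv-\varepsilon X^{p-1}x_0\pmod{X^{p^2}}.
\]
Hence $\tau_\gamma$ does not change its coordinates modulo $X^{p-1}$. As $p\geq3$, it follows that
\[
(\gamma-1)X^k\mathbf e_s\equiv X^{k+1}\mathbf e_s\pmod{X^{k+2}\cN'}\qquad(k\geq0).
\]
So $\gamma-1$ maps each $X$-adic graded piece of $\cN'/\varpi$ isomorphically onto the next, and the $\mathbf e_s$ form a basis of $\cN'/\varpi$ over $(\cO/\varpi)\llbracket\gamma-1\rrbracket$. Since $\cN'$ is compact and $\varpi$-torsion-free, they form a basis of $\cN'$ over $\cO\llbracket1+p\Zp\rrbracket$.
\end{proof}

\subsubsection{}
Let $\alpha$ be a refinement and let $\theta\in\cQ_j(Z)$. By \eqref{eq:hecke}, the rule
\begin{equation}\label{eq:distr}
z+p^m\Zp\longmapsto\alpha_j^{-m}\,\theta\bigl([z,m]-\alpha_j^{-1}\varepsilon_j[z,m-1]\bigr)\qquad(m\geq2)
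\end{equation}
is a finitely additive distribution on $Z$. Let $\chi$ be a finite-order character of $\Zp^\times$. Integrating $\chi\circ\xi_c$ against the product of these distributions over $j\in c$ gives a continuous map
\[
I_{c,\alpha,\chi}:\cN_c\longrightarrow L(\chi),\qquad I_{c,\alpha,\chi}([\lambda]y)=\chi(\lambda)\,I_{c,\alpha,\chi}(y).
\]

\begin{defn}\label{def:log}
For $s\in\{\sharp,\flat\}^J$ and a finite-order character $\chi$ of $\cG$, we put
\[
\Log_{\alpha,s}(\chi)=\prod_cI_{c,\alpha,\chi^{\eta_c}}(\mathbf e_{s|_c}).
\]
\end{defn}

\subsection{Bounded signed classes}

\begin{theorem}\label{thm:signed}
In either setting, there are elements $\Theta^s\in\bh(\Omega)$, for $s\in\{\sharp,\flat\}^J$, satisfying \eqref{eq:main} for every refinement $\alpha$ and every finite-order character $\chi$ of $\cG$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:free}, we can write $\mathrm{pr}_c(\theta)=\sum_{s}w_{c,s}(\theta)\,\mathbf e_s$ with continuous maps $w_{c,s}$ into $\cO\llbracket\Zp^\times\rrbracket$. Send the target of $w_{c,s}$ to $\Omega$ by $[\lambda]\mapsto[\lambda]^{\eta_c}$, and multiply over all clusters. For each $s\in\{\sharp,\flat\}^J$ this gives a continuous $\cO$-linear map
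\[
w^s:\widehat\bigotimes_{j\in J}\cQ_j(\Zp)\longrightarrow\Omega .
\]
If $g\in\prod_cS_c$ has slopes $\lambda_c$, then $w^s(g\theta)=\prod_c[\lambda_c]^{\eta_c}\,w^s(\theta)$.

Let $R$ be a small $\Omega$-algebra of finite cardinality. Since the $\cU_j(\Zp)$ are free, continuous linear maps $\widehat\bigotimes_j\cQ_j(\Zp)\to R$ correspond bijectively to elements of $\bigotimes_j\cU_j(\Zp)\otimes R$. The element $w^s_R$ corresponding to $w^s$ satisfies
\[
\prod_c[\lambda_c]^{\eta_c}\cdot g\,w_R^s=w^s_R .
\]
By Lemma~\ref{lem:stab}(ii), and because $\sigma$ is unramified, its image under \eqref{eq:tosigma} lies in $(\sigma^0\otimes R)^S$. Using Proposition~\ref{prop:descent}, we define
\[
\Theta^s=\bigl(\ell^M(w^s_R)\bigr)_R\in\varprojlim_R\bh(R)=\bh(\Omega),
\]
where $R$ runs over the finite quotients of $\Omega$.

Now fix $\alpha$ and $\chi$. By Definition~\ref{def:log},
\[
\prod_c\bigl(I_{c,\alpha,\chi^{\eta_c}}\circ\mathrm{pr}_c\bigr)=\sum_s\Log_{\alpha,s}(\chi)\cdot\chi\circ w^s .
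\]
By \eqref{eq:distr}, the left-hand side is evaluation at an element of $\bigotimes_j\cU_j(\Zp)\otimes L(\chi)$. The image of this element under \eqref{eq:tosigma} is the vector $w_{\alpha,\chi}$ of \eqref{eq:w}, because
\[
\begin{pmatrix}p^m&z\\0&1\end{pmatrix}\begin{pmatrix}1&0\\0&p\end{pmatrix}=p\begin{pmatrix}p^{m-1}&z\\0&1\end{pmatrix}.
\]
Multiply the identity by a fixed power of $p$ to clear denominators, reduce it modulo $p^k$, and apply $\ell^M$ with $R=\cO[\chi]/p^k$. Letting $k\to\infty$ gives
\[
\ell^M(w_{\alpha,\chi})=\sum_s\Log_{\alpha,s}(\chi)\,\chi(\Theta^s).
\]
Proposition~\ref{prop:recover} completes the proof.
\end{proof}

\begin{remark}
Suppose that there are no links and that every $a_j$ is zero. Let $\zeta=\chi(\gamma)$ have order $p^m>1$. Solving the recurrence of Lemma~\ref{lem:sprung} turns \eqref{eq:main} into
\[
C\,\ua^{m+1}\,\Theta_\alpha(\chi)=\prod_{j\in J}(-\varepsilon_j)^{\lfloor m/2\rfloor}\prod_{\substack{1\leq k<m\\k\not\equiv m\bmod2}}\Phi_k(\zeta-1)^r\cdot\chi(\Theta^s),
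\]
where $s=(\sharp,\dots,\sharp)$ for even $m$ and $s=(\flat,\dots,\flat)$ for odd $m$. Thus Pollack's cyclotomic factor occurs to the $r$-th power.
\end{remark}

\section{Applications to non-vanishing}\label{s:app}

We assume (\textbf{Sep}) throughout this section. For $r=0$ the results follow from Theorem~\ref{thm:signed} and Weierstrass preparation, so the case of interest is $r\geq1$.

\subsection{Zeros of products of three-term systems}\label{ss:zeros}

\subsubsection{}
Fix $m_0\geq0$. Let $\Lambda_L=\Lambda[1/p]$, a principal ideal domain, and let $\cH\subset L\llbracket X\rrbracket$ be the ring of series converging on the open unit disc. Let $\cQ_j$ denote the module of three-term systems for $(a_j,\varepsilon_j,m_0)$, with $p$ inverted.

Let $\alpha_j$ be a root of $x^2-a_jx+p\varepsilon_j$ and let $\theta\in\cQ_j$. Since $\ord_p\alpha_j<1$, the theorem of Amice--V\'elu and Vishik (see \cite{Col}) gives a unique $\mu_{\alpha_j}(\theta)\in\cH$ of growth $O(\log^{\ord_p\alpha_j})$ such that
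\[
\mu_{\alpha_j}(\theta)\equiv\alpha_j^{-m}\bigl(\theta_m-\alpha_j^{-1}\varepsilon_j\Phi_m\theta_{m-1}\bigr)\pmod{\omega_m}\qquad(m>m_0).
\]
By uniqueness, $\mu_{\alpha_j}$ is $\Lambda_L$-linear and commutes with $\tau_b$ for $b\in\Zp^\times$.

Let $\cN$ be the tensor product of the $\cQ_j$ over $\Lambda_L$, with basis $\mathbf e_s$ for $s\in\{\sharp,\flat\}^J$. Put $\mu_\alpha=\prod_j\mu_{\alpha_j}$ and
\[
\mu=(\mu_\alpha)_\alpha:\cN\longrightarrow\cH^{2^r}.
\]
If $\zeta$ has order $p^m$ with $m>m_0$, then
\begin{equation}\label{eq:line}
\mu(y)(\zeta-1)=\ev_\zeta(y)\,d_m,\qquad\text{where}\quad d_m=(\ua^{-m})_\alpha,\quad\ev_\zeta\Bigl(\bigotimes_j\theta_j\Bigr)=\prod_j\theta_{j,m}(\zeta-1).
\end{equation}
Let $\cO_\zeta$ be the completed local ring of $\Lambda_L$ at $X=\zeta-1$.

\begin{lemma}\label{lem:local}
The determinant of $\mu$ is non-zero. If $\zeta$ has order $p^m$ with $m$ large, then the constant vector $d_m$ lies in $\mu(\cN\otimes\cO_\zeta)$.
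\end{lemma}

\begin{proof}
Both claims pass to tensor products, so we may take $r=1$ and call the two roots $\alpha$ and $\alpha'$. We have
\[
\mu_\alpha(\theta)(0)=\alpha^{-m_0-1}(x_{m_0+1}-\alpha'x_{m_0})(0).
\]
As $\alpha\neq\alpha'$, the determinant does not vanish at $0$. It has growth $O(\log)$, and by \eqref{eq:line} it is divisible by $\log(1+X)/\omega_{m_0}$. The quotient is bounded and non-zero, so it has finitely many zeros. For large $m$, therefore, $\mu(\cN\otimes\cO_\zeta)$ has colength one in $\cO_\zeta^2$. By \eqref{eq:line}, it consists of all vectors whose value at $\zeta-1$ is proportional to $d_m$.
\end{proof}

\subsubsection{}
We also need an operator that shifts the level. If $\theta\in\cQ_j$ has lift $(x_m)$, let $\mathsf F\theta$ be the system with lift
\[
x'_{m_0}=\varepsilon_j^{-1}\tau_p(a_jx_{m_0}-x_{m_0+1}),\qquad x'_{m+1}=\Phi_{m_0+1}\,\tau_p(x_m)\quad(m\geq m_0).
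\]
This sequence satisfies the recurrence, because $\tau_p(\Phi_m)=\Phi_{m+1}$. The map $\mathsf F$ is $\tau_p$-semilinear, and we let it act diagonally on $\cN$. By the uniqueness of the $\mu_{\alpha_j}$,
\begin{equation}\label{eq:frob}
\mu_\alpha(\mathsf Fy)=\ua^{-1}\,\Phi_{m_0+1}^{\,r}\,\tau_p(\mu_\alpha(y)).
\end{equation}

\subsubsection{}
We use the Skolem--Mahler--Lech theorem \cite{Lech} in the following form. Let $b_1,\dots,b_k$ be non-zero elements of a field of characteristic zero. Then the set of $m\geq0$ with $\sum_ic_ib_i^m=0$ is eventually periodic. It is finite if the $c_i$ are not all zero and no $b_i/b_{i'}$ with $i\neq i'$ is a root of unity.

The next proof studies the module of all elements with a given set of zeros, as in the work of Perrin-Riou and Berger on universal norms \cite{PR,Ber}.

\begin{proposition}\label{prop:zeros}
Let $Y\subset\cN$, and let $\cS$ be the set of $p$-power roots of unity $\zeta$ of order greater than $p^{m_0}$ such that $\ev_\zeta(y)=0$ for all $y\in Y$.
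\begin{itemize}
\item[i)] For $\zeta$ of large order $p^m$, whether $\zeta\in\cS$ depends only on $m$, and does so periodically.
\item[ii)] If \textup{(\textbf{Reg})} holds and $\cS$ is infinite, then there is a refinement $\alpha$ with $\mu_\alpha(y)=0$ for all $y\in Y$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $\cS$ is infinite. Put
\[
\cK=\{y\in\cN:\ \ev_\zeta(y)=0\text{ for all but finitely many }\zeta\in\cS\}\supset Y .
\]
A non-zero element of $\Lambda_L$ has finitely many zeros. Hence $\cK$ is saturated, and so it is a direct summand of $\cN$. It is finitely generated, so $\ev_\zeta(\cK)=0$ for all but finitely many $\zeta\in\cS$.

The set $\cS$ is stable under the absolute Galois group of $L$. It is therefore stable under $\zeta\mapsto\zeta^b$ for some $b\in\Zp^\times$ of infinite order. As $\ev_\zeta(\tau_by)=\ev_{\zeta^b}(y)$, the module $\cK$ is stable under $\tau_b$. So is the $L(\!(X)\!)$-span of $\mu(\cK)$. The reduced echelon basis of this span is unique, so its entries are fixed by $\tau_b$. Inspecting the lowest non-constant term of a Laurent series shows that the fixed field of $\tau_b$ is $L$. The span is thus $D\otimes L(\!(X)\!)$ for a subspace $D\subset L^{2^r}$. Consequently
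\[
\mu(\cK)\subset D\otimes\cH,\qquad\dim D=\operatorname{rank}\cK,
\]
and the Taylor coefficients of the elements of $\mu(\cK)$ span $D$.

We claim that, for $\zeta$ of large order $p^m$,
\begin{equation}\label{eq:crit}
\ev_\zeta(\cK)=0\iff d_m\notin D .
\end{equation}
If $d_m\notin D$, then \eqref{eq:line} shows that $\ev_\zeta(\cK)=0$. Suppose that $d_m\in D$. The preimage of $D\otimes\cO_\zeta$ in $\cN\otimes\cO_\zeta$ has rank $\dim D$ and contains the direct summand $\cK\otimes\cO_\zeta$ of the same rank, so the two coincide. By Lemma~\ref{lem:local}, there is $y\in\cK\otimes\cO_\zeta$ with $\mu(y)=d_m$. Then $\ev_\zeta(y)=1$, which proves the claim.

For $\zeta$ of large order, we have $\zeta\in\cS$ if and only if $\ev_\zeta(\cK)=0$. Part (i) now follows from \eqref{eq:crit} and the Skolem--Mahler--Lech theorem, applied to linear equations defining $D$.

Assume (\textbf{Reg}). Since $\cS$ is infinite, \eqref{eq:crit} shows that $D$ is a proper subspace. Hence $d_m\in D$ for only finitely many $m$, and $\cS$ contains all $p$-power roots of unity of large order. By \eqref{eq:frob}, $\ev_\zeta(\mathsf Fy)$ is a multiple of $\ev_{\zeta^p}(y)$, so $\mathsf F\cK\subset\cK$. Using \eqref{eq:frob} again, we see that $D$ is stable under the diagonal matrix with entries $\ua^{-1}$. These entries are distinct, so $D$ is spanned by coordinate vectors. As $D$ is proper, some coordinate $\mu_\alpha$ vanishes on $\cK$.
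\end{proof}

\subsection{Periods, cycles and central values}

\begin{theorem}\label{thm:dichotomy}
In either setting, let $\chi$ run over the finite-order characters of $\Gamma$. For $\chi$ of large order $p^m$, the vanishing of $\mathcal P_\chi$ depends only on $m$, and does so periodically. If \textup{(\textbf{Reg})} holds and $\mathcal P_\chi=0$ for infinitely many $\chi$, then $\mathcal P_\chi=0$ for all $\chi$.
\end{theorem}

\begin{proof}
Choose a topological generator $\gamma_0$ of $\Gamma$ such that $\gamma$ maps to $\gamma_0^{p^{m_0}}$, and identify $\cO\llbracket\Gamma\rrbracket$ with $\Lambda$ by $\gamma_0=1+X$. The substitution $\tau_{p^{m_0}}$ carries $\omega_m$ to $\omega_{m+m_0}$. After a shift of indices, it therefore carries the bases of Proposition~\ref{prop:free} to those of \S\ref{ss:zeros}. All clusters are singletons, so comparison with \eqref{eq:distr} gives
\[
\Log_{\alpha,s}(\chi)=\ua^{m_0-1}\mu_\alpha(\mathbf e_s)(\zeta-1),\qquad\zeta=\chi(\gamma_0),
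\]
for every finite-order character $\chi$ of $\Gamma$.

The $\Lambda_L$-module $\bh(\Lambda)[1/p]$ is finitely generated. Its specialisation at $\chi$ injects into $\bh(L(\chi))$, and it has no torsion supported at $\chi$. These facts are trivial in (\textbf{Def}). In (\textbf{Ind}) they follow from the long exact cohomology sequence, because $T\otimes L$ is pure of weight $-1$ and so $H^0(E,T\otimes L(\chi))=0$.

For each $\Lambda_L$-linear form $\lambda$ on $\bh(\Lambda)[1/p]$, put $y_\lambda=\sum_s\lambda(\Theta^s)\,\mathbf e_s\in\cN$. By Theorem~\ref{thm:signed} and Lemma~\ref{lem:test}, for any one refinement $\alpha$ and any $\chi$ we have
\[
\mathcal P_\chi=0\iff\Theta_\alpha(\chi)=0\iff\mu_\alpha(y_\lambda)(\zeta-1)=0\ \text{ for all }\lambda .
\]
Both assertions now follow from \eqref{eq:line} and Proposition~\ref{prop:zeros}, applied to $Y=\{y_\lambda\}$.
\end{proof}

\begin{corollary}
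In the setting \textup{(\textbf{Ind})}, suppose that \textup{(\textbf{Reg})} holds and that $\mathcal P_\chi\neq0$ for one finite-order character $\chi$ of $\Gamma$. Then
\[
\dim_\QQ\mathrm{CH}^n(\Sh_{G(\Zp)}\otimes E_m)_\QQ\geq p^m-O(1).
\]
\end{corollary}

\begin{proof}
The representation $\pi$ is generated by its spherical vector $v$. By Theorem~\ref{thm:dichotomy}, for almost all $\chi$ there is $g\in G$ with $\mathcal P_\chi(gv)\neq0$. This class is the image of a $\chi$-weighted sum of components of a Hecke translate of the diagonal cycle on $\Sh_{G(\Zp)}$. That sum is therefore non-zero in the Chow group, and $G_E$ acts on it through $\chi^{-1}$. So all but a bounded number of the characters of $\mathrm{Gal}(E_m/E)$ occur in the Chow group over $E_m$.
\end{proof}

\begin{corollary}\label{cor:L}
Under the hypotheses of Theorem~\ref{thmD}, the values $L(\frac12,(\Pi_n\otimes\widetilde\chi)\times\Pi_{n+1})$ are either all zero, or non-zero for all but finitely many finite-order characters $\chi$ of $\Gamma$.
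\end{corollary}

\begin{proof}
We use the Gan--Gross--Prasad conjecture as proved in \cite[Theorem~1.8]{BPLZZ}. It states that the central value is non-zero if and only if, for some $V_n$, a cuspidal representation of $\bG$ with the given base change has a non-zero $\bH$-period.

Suppose that the value at $\chi_0$ is non-zero. We obtain $V_n$ and an automorphic representation of $\bG$ with base change $\Pi_n\boxtimes\Pi_{n+1}$ whose period twisted by $\chi_0\circ\det$ is non-zero. This is the coherent case of \cite[\S2]{Liu}. At each real place, the unique distinguished member of the packet \cite{BP} is the trivial representation of the compact group, so $V_n$ is totally positive definite. The component $\pi$ at $\fp$ is $\Pi_{n,w}\boxtimes\Pi_{n+1,w}$, which is tempered by \cite{Car}.

Choose a pure tensor $\phi^\fp\otimes\phi_\fp$, defined over $L$, with non-zero twisted period, and choose $K^\fp$ fixing $\phi^\fp$. Then $v\mapsto\phi^\fp\otimes v$ embeds $\pi$ in $\cA\otimes L$ in the setting (\textbf{Def}), and $\mathcal P_{\chi_0}\neq0$. By Theorem~\ref{thm:dichotomy}, $\mathcal P_\chi\neq0$ for all but finitely many $\chi$. The other implication of the Gan--Gross--Prasad theorem finishes the proof.
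\end{proof}

\end{document}
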